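\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sG}{\mathsf{G}}
\DeclareMathOperator{\sech}{sech}

\title{One weighted estimate gives the generic Gevrey divergence of billiard tables with analytic normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Birkhoff normal form at a symmetric elliptic orbit of a billiard, together with the odd part of the table, determines the even part as a formal series. Koval showed that for analytic data and a rotation angle with restricted partial quotients this series grows at most factorially, and that factorial growth occurs on a prevalent set and on an open set of data.

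We give a short proof of these results. The tree expansion of the original proof is replaced by one estimate in a weighted algebra of power series, uniform over a large class of weights. One choice of weight gives the upper bound, and a second choice gives the lower bound.

We also correct the non-degeneracy condition. The constant that drives the growth vanishes at the angles $b_0$ with $\cos b_0=1-\sqrt2$. The original argument does not apply there, and we exclude these angles from the genericity statements.
\end{abstract}

\section{Introduction}

Many problems in dynamics have a unique solution in formal power series, and the real question is whether it converges. We study such a problem for billiards, in which the unknown series is the table itself.

In a billiard, a point moves along straight segments in a convex planar domain and is reflected at the boundary. The map that takes one segment to the next preserves area. Near a non-resonant elliptic periodic orbit it is therefore formally conjugate to its Birkhoff normal form, a rotation whose angle $b$ depends on the radius. Treschev looked for tables with constant $b$.

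\begin{question}[\cite{tresh}]
Can an analytic table with two perpendicular axes of symmetry have dynamics analytically conjugate to an irrational rotation near an orbit of period two?
\end{question}

He showed that the rotation determines the Taylor series $\sum q_{2n}t^{2n}$ of such a table. For Diophantine rotations, Wang and Zhang \cite{zhang} proved that $|q_{2n}|\le C^ne^{2\alpha n\log 2n}$ for every $\alpha>5/4$. To our knowledge, convergence is still undecided.

Koval \cite{koval} widened the problem. The table only has a rotational symmetry, and the orbit has any rational rotation number $\omega\in(0,1/2]$. The \emph{data} are $\omega$, the normal form $b(r)=\sum b_{2j}r^j$, and the odd part $q_{odd}$ of the support function. The \emph{solution} is the even part $\sum q_{2n}t^{2n}$. He found that it typically grows like $(2n)!$. His proof expands the solution over labelled trees with five kinds of vertices, bounds them class by class, and applies spectral theory to the dominant class. Our purpose is to give a much shorter proof.

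\subsection{Main results}

We call $(b,\omega)$ \emph{$D$-bounded} if $\omega\ge e^{-D}$, $|b_{2n}|\le e^{Dn}$ for $n\ge1$, and
\[
|b_0/\pi-j/k|\ge 1/(Dk^2)\quad\text{for all } j/k\in\mathbb Q .
\]
This holds for some $D$ exactly when $b$ is analytic and $b_0/\pi$ has restricted partial quotients. With $y=\cos b_0$, we put
\begin{equation}\label{kappa}
\kappa=-\frac{3q_3(1+y)(1+2y-y^2)}{2(1-y)(1+2y)},\qquad \mu=\frac{2|\kappa|}{\pi},\qquad
\nu=\frac{1+y}{2}\inf_{d\in\mathbb Z\setminus\{\pm1\}}(|d|+1)\,|\cos db_0-y| .
\end{equation}
Lemma \ref{divisors} will show that $\nu>0$. The four theorems are numbered as in \cite{koval}. The first is the upper bound.

\begin{theorem}\label{th1}
Let $q_{odd}$ and $b$ be real analytic, and let $b_0/\pi$ have restricted partial quotients. If $A>\mu$ and $|b_2|\le\nu A^2$, then $|q_{2n}|=O(A^{2n}(2n)!)$. In particular, $|q_{2n}|\le e^{2n\log 2n}e^{Cn}$ for some $C$ and all $n\geq1$.
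\end{theorem}

We call the solution \emph{Gevrey divergent} if $\limsup_n(|q_{2n}|/(2n)!)^{1/n}>0$. This is the form of lower bound provided by the argument of P\'erez-Marco \cite{perez}, on which Theorems 2 and 3 of \cite{koval} rest.

\begin{theorem}\label{th2}
Fix $\omega$ and $b_0$, where $b_0/\pi$ has restricted partial quotients and $\cos b_0\ne1-\sqrt2$. For almost every pair of real analytic $q_{odd}$ and $b$ with this $b_0$, the solution is Gevrey divergent.
\end{theorem}

\begin{remark}
``Almost every'' refers to any product of absolutely continuous probability measures on the coefficients $q_3,q_5,\dots,b_2,b_4,\dots$ under which both series converge almost surely. This includes all analytic translates of a Hilbert brick, so the set in question is prevalent \cite{prev}.
\end{remark}

It is enough to vary two coefficients.

\begin{theorem}\label{th3}
Let $q_{odd}$ and $b$ be real analytic, let $b_0/\pi$ have restricted partial quotients, and let $q_3\neq0$ and $\cos b_0\ne1-\sqrt2$. For every large $n_0$, the solution is Gevrey divergent for almost every value of $(b_2,q_{2n_0+1})\in\mathbb R^2$, the other data being fixed.
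\end{theorem}

Both statements follow from a bound that holds on an open set and for all large $n$.

\begin{theorem}\label{th4}
Let $D,\mu_*>0$. For every large $n_0$ there is $s>0$ with the following property. Suppose that
\begin{itemize}
\item $(b,\omega)$ is $D$-bounded and $|q_{2n+1}|\le e^{Dn}$ for $n\ge1$;
\item $e^{-0.01}\mu_*\le\mu\le\mu_*$;
\item $|b_2|\le\nu\mu_*^2/4$.
\end{itemize}
After $s$ is added to $q_{2n_0+1}$, the solution satisfies $|q_{2n}|\ge(\mu_*/2)^{2n}(2n)!$ for all large $n$.
\end{theorem}

\begin{remark}
Write $\mu=f(b_0)|q_3|$ and $\mu_*=f(b_0)e^C$. The last two hypotheses then take the form used in \cite{koval}, namely $e^{C-0.01}\le|q_3|\le e^C$ and $|b_2|\le e^{2C}\Phi(b_0)$. Our explicit function is $\Phi=\nu f^2/4$. In these terms the increment depends on $b_0$ through $\mu_*$, as does the increment constructed in Section 6 of \cite{koval}.
\end{remark}

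\subsubsection{Variable weights}

We divide the coefficient of degree $n$ by a weight whose successive ratios $a_k$ are nondecreasing and grow at least linearly. In these norms the whole nonlinear problem is a linear binomial recurrence, up to a remainder that is smaller by one factor $a_k$ (Proposition \ref{key}). The constant in this estimate does not depend on the weight, and we use this freedom twice. Making $a_3$ large makes the remainder small in all degrees from five on, which gives the upper bound. Freezing the ratios at degree $n/2$ bounds the remainder of degree $n$ by the coefficients just before it, which gives the lower bound.

\subsubsection{Earlier work on formal series}

The closest work is \cite{koval}. From it we take the problem, the symmetric form of the equation, the binomial majorants, and the principal recurrence with its hyperbolic cosine. The idea of forcing the solution into an invariant cone by one large increment is also Koval's. We use none of the lemmas of that paper.

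That products and compositions of factorially divergent series are governed by their extreme terms is the principle of Bender \cite{bender} and Borinsky \cite{borinsky}. Banach spaces of Gevrey series with shifted indices appear in Malgrange \cite{malgrange}. The separation of small divisors goes back to Siegel \cite{siegel}, and an averaging identity like the one in Lemma \ref{formal} is used in \cite{zhang}. Passing from one divergent example to almost all data is the idea of P\'erez-Marco \cite{perez}. We carry it out with the Remez inequality of \cite{remez}, which is the only non-elementary result we quote.

\subsubsection{Comments on the assumptions}

The condition $\cos b_0\ne1-\sqrt2$ does not appear in \cite{koval}, but the proof there needs it too. That proof divides by $\kappa$, and its verification that $\kappa\ne0$ whenever $q_3\ne0$ contains a sign error (see Appendix \ref{app}). The degeneracy is real: if $\kappa=b_2=0$, Theorem \ref{th1} holds for every $A>0$, so the solution is not Gevrey divergent.

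We do not know whether $\arccos(1-\sqrt2)/\pi$ has restricted partial quotients. If it does not, as is the case for almost every number, our condition excludes nothing. If it does, Theorems \ref{th2} and \ref{th3} for this angle are proved neither here nor in \cite{koval}. We also do not treat the extension to general Diophantine angles that is sketched in the remarks of \cite{koval}.

\subsection{Setting}

Near a reflection point the support function of the table is $q(t)=1+q_2t^2+q_3t^3+\cdots$. In angles measured from the periodic orbit, the generating function of Bialy and Mironov \cite{bialy} is
\[
S(t,t')=q\Big(\frac{t+t'}2\Big)\sin\Big(\frac{t'-t}2+\pi\omega\Big).
\]
Let $B(z,w)=(e^{ib(zw)}z,e^{-ib(zw)}w)$. The problem is to find the even part of $q$ and a series $\varphi=\sum\varphi_{j,k}z^jw^k$ such that
\begin{equation}\label{billiard}
\partial_2S(\varphi\circ B^{-1},\varphi)+\partial_1S(\varphi,\varphi\circ B)=0 .
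\end{equation}
The \emph{mode} of the monomial $z^jw^k$ is $j-k$. As in \cite{koval}, $\varphi$ is \emph{normalized}: it has no constant term, and its only terms of mode $\pm1$ are $z$ and $w$.

\subsection{Plan of the proof}

Section \ref{s2} reduces \eqref{billiard} to one scalar equation in each odd degree. Section \ref{s3} introduces the norms, and Section \ref{s4} proves the main estimate. Theorem \ref{th1} is deduced in Section \ref{s5}, and the other three theorems in Section \ref{s6}. The constant $\kappa$ is computed in Appendix \ref{app}.

\section{Main equation and small divisors}\label{s2}

Throughout, $(b,\omega)$ is $D$-bounded. We may assume that $|b_0|<\pi$, and we put $c=\cos(b_0/2)>0$ and $\tau=\cot\pi\omega$.

Let $\sT$ be composition with the half step $(e^{ib(zw)/2}z,e^{-ib(zw)/2}w)$. The operators $\sC=(\sT+\sT^{-1})/2$ and $\sS=(\sT-\sT^{-1})/2$ multiply mode $d$ by $\cos(db(zw)/2)$ and $i\sin(db(zw)/2)$. Put $u=\sC\varphi$ and $v=\sS\varphi$. The half sum and half difference of the arguments of $S$ are $\sT^{-1}u,\sT^{-1}v$ in the first term of \eqref{billiard}, and $\sT u,\sT v$ in the second. So \eqref{billiard} says that $E=0$, where
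\begin{equation}\label{main}
E=\sC P+\sS Q,\qquad P=q'(u)(\cos v+\tau\sin v),\qquad Q=q(u)(\sin v-\tau\cos v).
\end{equation}
The part of $E$ that is linear in $\varphi$ is $\sL\varphi$, where $\sL=2q_2\sC^2+\sS^2$. Degree one forces $2q_2=\tan^2(b_0/2)$, and then $\sL$ multiplies mode $d$ by
\[
\big(\cos(db(zw))-\cos b_0\big)/(2c^2).
\]
For $\sG=\sC,\sS,\sL$, we write $\sG_j$ for the part of order $j$ in $zw$. Thus $\sL_0$ multiplies mode $d$ by $\Lambda_d/(2c^2)$, where $\Lambda_d=\cos db_0-\cos b_0$. We call $d$ \emph{resonant} if $|\Lambda_d|<1/(18D^2)$. The modes $\pm1$ are resonant.

\begin{lemma}\label{divisors}
We have $c\ge1/(4D)$, and $|\Lambda_d|\ge1/(3D^2(|d|+1))$ for $d\ne\pm1$. No two consecutive integers are both resonant.
\end{lemma}

\begin{proof}
Let $\sigma_k=|\sin(kb_0/2)|$. Then $\sigma_k\ge1/(D|k|)$ for $k\ne0$, and $\sigma_2\le2c$. Since $\sigma_k+\sigma_l\ge\sigma_{k-l}$, at most one of any four consecutive $\sigma_k$ is below $1/(6D)$. Now use $|\Lambda_d|=2\sigma_{d-1}\sigma_{d+1}$.
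\end{proof}

It is convenient to work with
\[
p(t)=q'(t)-2q_2t=\sum_{m\ge2}p_mt^m,\qquad p_m=(m+1)q_{m+1}.
\]
The even coefficients of $p$ are data, and the odd ones are unknown. For now let $p$ be arbitrary. In degree $n$, the series $E$ equals $\sL_0$ applied to the degree $n$ part of $\varphi$, plus terms that involve only lower degrees of $\varphi$. Hence there is a unique normalized $\varphi$ for which $E$ contains only the modes $\pm1$. For this $\varphi$ and odd $n=2h-1\ge3$, we define
\[
J_n(p)=E_{h,h-1}\Big/\Big(c^{n+1}\tbinom nh\Big).
\]

\begin{lemma}\label{formal}
Give $p_m$ the weight $m-1$ and $b_{2j}$ the weight $2j$. Then $J_n-p_n$ is a polynomial in $p_2,\dots,p_{n-1},b_2,b_4,\dots$ of weighted degree at most $n-1$. For real data the problem has a unique solution. It is real, and it is determined by the equations $J_n=0$.
\end{lemma}

\begin{proof}
By induction, the degree $n$ coefficients of $\varphi,u,v,E$ have weighted degree at most $n-1$. Indeed, for a product of $l$ such series the bound is $n-l$, each $p_m$ in \eqref{main} multiplies at least $m$ of them, and $(zw)^j$ in a multiplier comes with weight $2j$. In degree $n$, the last coefficient of $p$ to appear is $p_n$, through $\sC_0(p_nc^n(z+w)^n)$. This proves the first claim.

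Let $\mathcal D=z\partial_z-w\partial_w$. It commutes with $\sT$, and $\sT$ fixes mode zero. So $E\,\mathcal D\varphi$ has the same mode zero part as
\[
P\,\mathcal Du-Q\,\mathcal Dv=\mathcal D\big(q(u)(\cos v+\tau\sin v)\big),
\]
and that part vanishes. Thus, if $E$ vanishes below degree $n=2h-1$, then $E_{h-1,h}=E_{h,h-1}$. If $p$ is real, uniqueness of $\varphi$ gives $\varphi_{k,j}=\overline{\varphi_{j,k}}$, and so $E_{h-1,h}=\overline{E_{h,h-1}}$. Therefore $J_n=0$ has a real root $p_n$, which makes both coefficients vanish. Induction on $n$ completes the proof.
\end{proof}

Let $u_1=c(z+w)$ and $u_2$ be the linear and quadratic parts of $u$. In Appendix \ref{app} we check that
\begin{equation}\label{kappa2}
\kappa=u_2(1,1)/(4c^2).
\end{equation}

\section{Weight method}\label{s3}

For a series $f(z,w)$, let $|f|_n$ be the least number such that $|f_{j,n-j}|\le|f|_n\,c^n\binom nj$ for all $j$. Then $|fg|_n\le\sum_k|f|_k|g|_{n-k}$, $|u|_1=1$ and $|zw|_2=1/(2c^2)$. For a series in one variable we put $|p|_n=|p_n|$.

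\begin{definition}
An \emph{$(A,N)$-weight} is a nondecreasing sequence $a_1,a_2,\dots$ with
\[
a_k\ge A(k+2),\qquad a_2\le8A,\qquad a_3\ge N .
\]
Put $W_0=1$ and $W_n=a_1\cdots a_n$. For a series $f$ with no terms of degree below $s$, put
\[
\|f\|_s=\sum_{n\ge s}|f|_n/W_{n-s}.
\]
\end{definition}

In this section $C$ denotes constants that depend only on $D$ and $A$. They never depend on $N$ or on the weight.

\begin{lemma}\label{products}
\begin{enumerate}
\item[(i)] $\|fg\|_{s+t}\le\|f\|_s\|g\|_t$ and $\|f\|_s\le\|f\|_{s+1}/A$.
\item[(ii)] If $f$ and $g$ have no terms of degree below $2$, then $\|fg\|_3\le8A\|f\|_1\|g\|_1$.
\item[(iii)] If $f$ has no terms of degree below $5$, then $\|f\|_2\le\|f\|_3/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By monotonicity, $W_jW_k\le W_{j+k}$, and $W_jW_k\le a_1W_{j+k-1}$ for $j,k\ge1$. The remaining claims follow from $a_k\ge A$ for all $k$, and $a_k\geq N$ for $k\ge3$.
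\end{proof}

\begin{lemma}\label{multipliers}
For $\sG=\sC,\sS,\sL$, $1\le s\le3$ and $0\le t\le2$, we have $\|\sum_{j\ge t}\sG_jf\|_{s+t}\le C\|f\|_s$.
\end{lemma}

\begin{proof}
In degree $n\ge s$ we have $|d|\le n$, so $|d(b(r)-b_0)|\le1$ for $|r|\le e^{-D}/(2n)$. Cauchy's estimate gives $|\sG_jf|_{n+2j}\le C^{j+1}n^j|f|_n$. Since $a_{n-s+i}\ge A\max(n,i)$ for $i\ge1$, we have $W_{n+2j-s-t}/W_{n-s}\ge A^{2j-t}n^j(j-t)!$ for $j\geq t$. So $\|\sG_jf\|_{s+t}\le C^{j+1}\|f\|_s/(j-t)!$, and we sum over $j$.
\end{proof}

\begin{lemma}\label{inverse}
Suppose that $f$ contains no modes $\pm1$. Then $\|\sL_0^{-1}f\|_1\le C\|f\|_2$. If $f$ contains no resonant modes, then $\|\sL_0^{-1}f\|_2\le C\|f\|_2$. If $|b_2|\le\nu A^2$, then $\|\sL_0^{-1}\sL_1f\|_1\le\frac12\|f\|_1$.
\end{lemma}

\begin{proof}
In degree $n$ we have $1/|\Lambda_d|\le3D^2(n+1)\le Ca_{n-1}$, which gives the first bound. The second is immediate. The operator $\sL_0^{-1}\sL_1$ multiplies mode $d$ by $-b_2d\sin(db_0)\,zw/\Lambda_d$. By the definition of $\nu$,
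\[
|\sL_0^{-1}\sL_1f|_{n+2}\le\frac{|b_2|\,n(n+1)}{2\nu}|f|_n\le\tfrac12a_na_{n+1}|f|_n .\qedhere
\]
\end{proof}

The last lemma handles composition with a divergent series.

\begin{lemma}\label{composition}
Let $u=u_1+u_2+\cdots$ be any series with $|u|_1=1$ and $\|u\|_1\le\beta$. Then
\[
\|p(u)\|_2\le e^{8\beta}\|p\|_2,\qquad\text{and, if } p_2=0,\qquad\|p(u)-p(u_1+u_2)\|_3\le C\beta e^{8\beta}\|p\|_2 .
\]
\end{lemma}

\begin{proof}
Put $U(x)=\sum_{k\ge1}|u|_{k+1}x^k$ and $\tilde U=U-|u|_2x$. For $l\ge0$, let $[V]_l=\sum_k|V_k|W_l/W_{l+k}$. This norm is submultiplicative, because the sequence $a_{l+1},a_{l+2},\dots$ is nondecreasing. From $[U]_0\le\beta$ and monotonicity we get
\[
[U]_l\le\frac{\beta a_1}{a_{l+1}}\le\frac{8\beta}{l+3},\qquad[\tilde U]_l\le\frac{\beta a_1a_2}{a_{l+1}a_{l+2}} .
\]
The numbers $|u^m|_n$ are bounded by the coefficients of $x^m(1+U)^m$, and the numbers $|u^m-(u_1+u_2)^m|_n$ by those of $mx^m(1+U)^{m-1}\tilde U$. So, for $m\ge2$ and $m\ge3$ respectively,
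\begin{align*}
W_{m-2}\|u^m\|_2&\le(1+[U]_{m-2})^m\le e^{8\beta},\\
W_{m-2}\|u^m-(u_1+u_2)^m\|_3&\le ma_{m-2}(1+[U]_{m-3})^{m-1}[\tilde U]_{m-3}\le64A\beta e^{8\beta}.
\end{align*}
Multiply by $|p_m|/W_{m-2}$ and sum over $m$.
\end{proof}

\section{Principal terms and their recurrence}\label{s4}

We define the remainder $R_n(p)$, for odd $n\ge3$, by
\begin{equation}\label{defR}
J_n=\sum_{m=3}^n\binom nm\kappa^{n-m}p_m+R_n .
\end{equation}
It does not involve $p_n,p_{n+1},\dots$. The following is the main estimate.

\begin{proposition}\label{key}
Let $|b_2|\le\nu A^2$ and $M>0$. There are $N_0$ and $C$, depending only on $D,A,M$, such that for every $(A,N)$-weight with $N\ge N_0$ and every real $p$ with $\|p\|_2\le M$,
\[
\sum_n|R_n(p)|/W_{n-3}\le C .
\]
\end{proposition}

\begin{proof}
Write $\varphi=z+w+\phi+\psi$, where $\phi$ consists of resonant modes and $\psi$ of non-resonant modes. Put $p^*=p-p_2t^2$. We write $C_0$ for constants that depend only on $D,A,M$.

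The coefficients $p_2,p_3,p_4$ are bounded by $C_0$, and hence so are the coefficients of $\varphi$ up to degree $4$. In particular $\|u_1+u_2\|_1\le C_0$, and Lemma \ref{composition} gives
\begin{equation}\label{source}
\|p^*(u_1+u_2)\|_2\le C_0 .
\end{equation}

\emph{Step 1: expansion of $E$.} In this step $\varphi$ may also be a truncation at degree $4$ or higher. Suppose that
\begin{equation}\label{apriori}
\|\phi\|_1\le X,\qquad\|\psi\|_2\le Y .
\end{equation}
Let $O_s$ denote any series whose norm $\|\cdot\|_s$ is bounded in terms of $D,A,M,X,Y$. By Lemma \ref{products}, $O_sO_t=O_{s+t}$. By Lemma \ref{multipliers},
\[
u=u_1+\sC_0\phi+O_2=O_1,\qquad v=v_1+\sS_0\phi+O_2=O_1,
\]
where $v_1=\sS_0(z+w)$. Since $\|\cdot\|_0$ is submultiplicative, the Taylor remainders of order $k$ of $\cos v$ and $\sin v$ are $O_k$. Lemma \ref{composition} gives $p(u)=O_2$ and $p^*(u)=p^*(u_1+u_2)+O_3$. It also gives
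\[
q(u)=1+q_2u^2+u\sum_{m\geq2}\frac{p_m}{m+1}u^m=1+q_2u^2+O_3 .
\]
Therefore
\begin{equation}\label{PQ}
\begin{aligned}
P&=2q_2u+p_2u^2+2\tau q_2uv+p^*(u_1+u_2)+O_3,\\
Q&=-\tau+v+\tau(v^2/2-q_2u^2)+O_3 .
\end{aligned}
\end{equation}
By Lemma \ref{products}(ii), $uv=u_1v_1+u_1\sS_0\phi+v_1\sC_0\phi+O_3$, and similarly for $u^2$ and $v^2$.

Now apply $\sC$ and $\sS$, using Lemma \ref{multipliers}. The constant $-\tau$ is killed by $\sS$. The linear terms give $\sL\varphi=\sL_0(\phi+\psi)+\sL_1\phi+O_3$. The other terms are $O_2$, so on them we may replace $\sC,\sS$ by $\sC_0,\sS_0$ at the cost of $O_3$. We obtain
\begin{equation}\label{expansion}
E=\sL_0(\phi+\psi)+\sL_1\phi+\sK\phi+H+\sC_0p^*(u_1+u_2)+O_3 .
\end{equation}
Here $H$ is a quadratic form in $z,w$. Each term of $\sK\phi$ arises from $\phi$ by one multiplication by $u_1$ or $v_1$ and applications of $\sC_0,\sS_0$. Hence $\|\sK\phi\|_2\le C_0X$. Moreover $\sK$ shifts modes by $\pm1$, so by Lemma \ref{divisors} the series $\sK\phi$ contains no resonant modes.

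\emph{Step 2: proof of \eqref{apriori}.} Suppose that \eqref{apriori} holds for the truncation of $\varphi$ at degree $n-1\ge4$, and apply \eqref{expansion} to this truncation. In modes other than $\pm1$, the resulting $E$ vanishes below degree $n$. In degree $n$ it equals $-\sL_0$ applied to the degree $n$ part of $\varphi$. So \eqref{expansion} expresses $\sL_0(\phi+\psi)$, in degrees $5,\dots,n$, through the truncation.

In these degrees $H$ is absent, and by Lemma \ref{products}(iii) the term $O_3$ has $\|\cdot\|_2$-norm $O(1/N)$. The term $\sL_1\phi$ contributes only to resonant modes, and $\sK\phi$ only to non-resonant ones. We use Lemma \ref{inverse} and \eqref{source}, and add the terms of degree at most $4$. For the truncations at degree $n$ this gives
\[
\|\phi\|_1\le C_0+X/2+C_1/N,\qquad\|\psi\|_2\le C_0(1+X)+C_1/N,
\]
where $C_1$ depends on $D,A,M,X,Y$. Choose $X=2C_0+2$, then $Y=C_0(1+X)+1$, and then $N_0=C_1$. The induction closes, so \eqref{apriori} and \eqref{expansion} hold for the full series.

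\emph{Step 3: the mode $1$.} In \eqref{expansion}, only the last two terms contain this mode. So, up to an error of the required size, $J_n$ is the coefficient of $z^hw^{h-1}$ in $p^*(u_1+u_2)$, divided by $c^n\binom nh$.

Consider the contribution of $p_m$, and put $\sigma=n-m$. For $\sigma=0$ it is exactly $p_n$. For $1\le\sigma\le n/2$, write $(u_2/c^2)^\sigma=\sum_j\xi_jz^jw^{2\sigma-j}$. The contribution is
\[
p_m\binom m\sigma\sum_j\xi_j\binom{n-2\sigma}{h-j}\Big/\binom nh=p_m\binom nm\sum_j\xi_j\,\frac{(h)_j\,(h-1)_{2\sigma-j}}{(n)_\sigma^2},
\]
where $(x)_k=x(x-1)\cdots(x-k+1)$. The last fraction is $4^{-\sigma}$ times a product of $2\sigma$ factors of the form $1+O(\sigma/n)$. Hence it equals $4^{-\sigma}+O(C_0^\sigma/n)$. Also $\sum|\xi_j|\le C_0^\sigma$, and $4^{-\sigma}\sum\xi_j=\kappa^\sigma$ by \eqref{kappa2}. So the contribution of $p_m$ is
\[
p_m\binom nm\big(\kappa^\sigma+O(C_0^\sigma/n)\big).
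\]
This remains true for $\sigma>n/2$, when the contribution is zero. Finally, $a_k\ge A(k+2)$ gives $W_{n-3}/W_{m-2}\ge A^{\sigma-1}(n-1)!/m!$. So these errors add to $\sum_n|R_n|/W_{n-3}$ at most
\[
\sum_m\frac{|p_m|}{W_{m-2}}\sum_{\sigma\ge1}\frac{C_0^\sigma A^{1-\sigma}}{\sigma!}\le MAe^{C_0/A}.\qedhere
\]
\end{proof}

We now invert the principal part. Put
\[
\check p_{odd}=\sum_{n\ \mathrm{odd}}\frac{p_nt^n}{n!},\qquad\check p_{even}=\sum_{n\ge4\ \mathrm{even}}\frac{p_nt^n}{n!},\qquad\check R=\sum_{n\ \mathrm{odd}}\frac{R_nt^n}{n!}.
\]
By \eqref{defR}, the equations $J_n=0$ say that the odd part of $e^{\kappa t}(\check p_{odd}+\check p_{even})$ is $-\check R$. Equivalently,
\begin{equation}\label{recurrence}
\check p_{odd}=-\check p_{even}\tanh\kappa t-\check R\,\sech\kappa t .
\end{equation}
The singularities of $\tanh$ and $\sech$ nearest to $0$ are simple poles at $\pm i\pi/2$. So the $k$-th Taylor coefficients of $\tanh\kappa t$ and $\sech\kappa t$ are $O(\mu^k)$, with an absolute constant.

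\section{The upper bound}\label{s5}

\begin{proposition}\label{upper}
Let $|b_2|\le\nu A^2$, $\mu\le\vartheta A$ with $\vartheta<1$, and $M_0>0$. There are $M$ and $N_1$, depending only on $D,A,\vartheta,M_0$, such that the following holds for every $(A,N)$-weight with $N\ge N_1$. If the even part of $p$ has $\|\cdot\|_2$-norm at most $M_0$, then the solution satisfies $\|p\|_2\le M$.
\end{proposition}

\begin{proof}
Let $n$ be odd, and suppose that the part of $p$ below degree $n$ has norm at most $M$. Proposition \ref{key}, applied to this part, gives
\[
\sum_{k\le n}|R_k|/W_{k-2}\le C_2+C(M)/N .
\]
Here $C_2$ bounds the term $k=3$. It does not depend on $M$, because $R_3$ involves only the data and $|p_2|\le M_0$.

For $k\le l$ we have $W_{l-2}/W_{k-2}\ge A^{l-k}\,l!/k!$. So by \eqref{recurrence}, the odd part of $p$ up to degree $n$ has norm at most $C_3(M_0+C_2+C(M)/N)$, where $C_3=O(\sum_k\vartheta^k)$. Take $M=M_0+C_3(M_0+C_2+1)$ and $N_1=\max(N_0,C(M))$. Then the part of $p$ below degree $n+2$ has norm at most $M$, and the induction closes.
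\end{proof}

We apply this to the \emph{standard weight}
\[
a_1=3A,\qquad a_2=4A,\qquad a_k=\max(N,A(k+2))\quad(k\ge3).
\]
The quotient $W_{k-2}/(A^kk!)$ is nondecreasing and eventually equal to a constant $\Gamma=\Gamma(A,N)$. Thus
\begin{equation}\label{standard}
A^{k-2}k!/2\le W_{k-2}\le\Gamma A^kk!,\qquad\text{and } W_{k-2}=\Gamma A^kk!\text{ for large }k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
By \eqref{standard}, the norm of the analytic series $q_{odd}'$ is bounded independently of $N$. For large $N$, Proposition \ref{upper} gives $|p_n|\le M\Gamma A^nn!$. It remains to recall that $q_{2n}=p_{2n-1}/(2n)$.
\end{proof}

\section{The lower bounds}\label{s6}

\subsection{A local bound for the remainder}

Assume the hypotheses of Theorem \ref{th4}, and take the standard weight with $A=1.1\mu_*$. Note that $|b_2|\le\nu(A/2)^2$. By \eqref{standard} there is $M_0$, depending only on $D$ and $A$, such that $\|q_{odd}'\|_2\le M_0-1$ before the increment is made. Take $M$ from Proposition \ref{upper} with $\vartheta=1/1.1$. Fix $N$ large enough for that proposition, and for Proposition \ref{key} with both parameter pairs $(A,M)$ and $(A/2,M+1)$. From now on, constants $C$ depend only on $D$ and $\mu_*$.

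\begin{lemma}\label{local}
Let $\theta=2^{-1/4}$. If $p$ is real, $\|p\|_2\le M$, and $n\geq C$ is odd, then
\[
\frac{|R_n|}{n!}\le\frac Cn\Big((\theta A)^n+\sum_{k<n}(\theta A)^{n-k}\frac{|p_k|}{k!}\Big).
\]
\end{lemma}

\begin{proof}
Let $n=2h-1$. Put $a_k'=a_k$ for $k\le h-2$, and $a_k'=\max(Ah,A(k+2)/2)$ for larger $k$. For large $n$ this is an $(A/2,N)$-weight, and
\[
W'_{k-2}=\Gamma A^kh!\,h^{k-h}\qquad(h\le k\le n).
\]
The part of $p$ up to degree $h$ has the same norm in both weights. By Lemma \ref{formal}, $R_n$ is an affine function of $(p_k)_{h<k<n}$, since a product of two of these variables has weight greater than $n-1$. By Proposition \ref{key}, this function is bounded by $CW'_{n-3}$ on the ball $\sum_{h<k<n}|p_k|/W'_{k-2}\le1$. Being affine, it satisfies
\[
|R_n|\le CW'_{n-3}\Big(1+\sum_{h<k<n}\frac{|p_k|}{W'_{k-2}}\Big)
\]
everywhere. With $\Pi_k=\prod_{j=k+1}^n(h/j)$, this gives
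\[
\frac{|R_n|}{n!}\le\frac Cn\Big(A^n\Pi_h+\sum_{h<k<n}A^{n-k}\Pi_k\frac{|p_k|}{k!}\Big).
\]
For $h\le k<j\le n$ we have $j(k+1+n-j)\ge(k+1)n\ge2h^2$. Multiplying over $j$ gives $\Pi_k\le2^{-(n-k)/2}$. In particular $\Pi_k\le\theta^{n-k}$ and $\Pi_h\le\theta^{n-1}$.
\end{proof}

\subsection{An open set of divergent solutions}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $m=2n_0$ be large. Add $W_{m-2}=\Gamma A^mm!$ to $p_m$, which means that $s=W_{m-2}/(m+1)$. This does not change $\kappa$, and it raises the norm of the even part of $p$ by at most $1$. So the new solution satisfies $\|p\|_2\le M$. Let $f_k$, for even $k\ge4$, be the value of $p_k$ before the increment. We rescale each of the sequences $p,f,R$ by
\[
\hat p_k=\frac{p_k}{k!}\cdot\frac{\mu^{m-k}}{\Gamma A^m},
\]
so that the increment becomes $1$. With $\epsilon=\operatorname{sign}\kappa$, equation \eqref{recurrence} becomes
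\begin{equation}\label{rescaled}
\sum_{n\ \mathrm{odd}}\hat p_nt^n=-\epsilon\Big(t^m+\sum_k\hat f_kt^k\Big)\tanh\frac{\pi t}2-\Big(\sum_k\hat R_kt^k\Big)\sech\frac{\pi t}2 .
\end{equation}

Put $\rho=0.95$. Then $\mu/A\le1/1.1<\rho$ and $\theta A/\mu\le 1.1\,e^{0.01}\theta<\rho$. We have three bounds:
\begin{equation}\label{old}
|\hat f_k|\le\frac Cm\rho^m2^{-k},\qquad|\hat p_k|\le M\quad(k\le m),\qquad|\hat R_k|\le\frac Cm\rho^{m-k}\quad(k\le m+1).
\end{equation}
The first follows from $|f_k|\le(k+1)e^{Dk/2}$, and the second from $\|p\|_2\le M$ and \eqref{standard}. For the third, Proposition \ref{key} gives $|R_k|\le CW_{k-2}/k$, and hence $|\hat R_k|\le(C/k)(\mu/A)^{m-k}$. Lemma \ref{local} and \eqref{old} then give, for odd $n>m$,
\begin{equation}\label{new}
|\hat R_n|\le\frac Cm\Big(\rho^{n-m}+\sum_{m<k<n,\ k\ \mathrm{odd}}\rho^{n-k}|\hat p_k|\Big).
\end{equation}

Next we remove the poles at $\pm i$ from \eqref{rescaled}. The functions
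\[
\Delta(t)=\tanh\frac{\pi t}2-\frac4\pi\frac t{1+t^2},\qquad(1+t^2)\tanh\frac{\pi t}2,\qquad(1+t^2)\sech\frac{\pi t}2
\]
are holomorphic in $|t|<3$, so their $k$-th coefficients are $O(2^{-k})$. Define the odd series
\[
\sum g_nt^n=\sum_{n\ \mathrm{odd}}\hat p_nt^n+\epsilon t^m\Delta(t).
\]
Then $|g_n-\hat p_n|\le C2^{m-n}$ for odd $n>m$. Multiplying \eqref{rescaled} by $1+t^2$, we get, for odd $n$,
\begin{equation}\label{twoterm}
g_n+g_{n-2}=-\frac{4\epsilon}\pi\delta_{n,m+1}+e_n,\qquad|e_n|\le C\sum_{k\le n}2^{k-n}\big(|\hat f_k|+|\hat R_k|\big).
\end{equation}

For $n\le m+1$, \eqref{old} gives $|e_n|\le(C/m)\rho^{m-n}$. Summing \eqref{twoterm} with alternating signs yields $|g_{m+1}|\ge4/\pi-C/m\ge1$. For $n\ge m+3$, \eqref{old} and \eqref{new} give
\[
|e_n|\le\frac Cm\Big(\rho^{n-m}+\sum_{m<k<n}\rho^{n-k}|g_k|\Big).
\]
Let $\chi=0.96$. We claim that $|g_n|\ge\chi^2|g_{n-2}|$ for all odd $n\ge m+3$. If this holds below $n$, then $|g_k|\le\chi^{k-n+2}|g_{n-2}|$ for $m<k<n$, and $\rho^{n-m}\le\chi^{n-m-3}\le|g_{n-2}|$. Since $\rho<\chi$, we obtain
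\[
|e_n|\le\frac Cm|g_{n-2}|\le(1-\chi^2)|g_{n-2}|
\]
for large $m$. The claim for $n$ now follows from \eqref{twoterm}.

Thus $|\hat p_n|\ge\chi^{n-m-1}-C2^{m-n}$ for all odd $n>m$. Finally,
\[
q_{n+1}=\frac{n!}{n+1}\,\Gamma A^m\mu^{n-m}\hat p_n
\]
and $\chi\mu>\mu_*/2$, which proves the theorem.
\end{proof}

\subsection{Almost all data}

We use the inequality of Brudnyi and Ganzburg \cite{remez} in dimension two. If $V\subset\mathbb R^2$ is a convex body, $Z\subset V$ has positive area $|Z|$, and $F$ is a real polynomial of degree at most $n$, then
\[
\sup_V|F|\le(8|V|/|Z|)^n\sup_Z|F| .
\]

\begin{proof}[Proof of Theorem \ref{th3}]
By \eqref{kappa}, $\mu>0$. By Lemma \ref{formal} and induction, $F_n=q_{2n}/(2n)!$ is a real polynomial of degree at most $n$ in $x=(b_2,q_{2n_0+1})$. Apply Theorem \ref{th4} with $b_2=0$, $\mu_*=\mu$ and a suitable $D$. For every large $n_0$ it gives a point $x_0$ and $\delta>0$ such that $|F_n(x_0)|\ge\delta^n$ for all large $n$.

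Let $V$ be a disc containing $x_0$, and let $\varepsilon>0$. By the inequality above, $Z_n=\{x\in V:|F_n(x)|\le(\varepsilon\delta)^n\}$ has area at most $8\varepsilon|V|$ for large $n$. A point of $V$ at which the solution is not Gevrey divergent lies in all but finitely many $Z_n$. By Fatou's lemma, such points form a set of area at most $8\varepsilon|V|$. Since $\varepsilon$ and $V$ are arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The data whose solution is not Gevrey divergent form a Borel set $Z$. Let $Z^{(k)}$ consist of those points of $Z$ for which the $(b_2,q_{2k+1})$-plane through the point meets $Z$ in a set of zero area. By Fubini's theorem, $Z^{(k)}$ is measurable and has measure zero. By Theorem \ref{th3}, every analytic point of $Z$ with $q_3\ne0$ lies in some $Z^{(k)}$. The set $\{q_3=0\}$ has measure zero as well.
\end{proof}

\appendix

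\section{Determining the constant $\kappa$}\label{app}

By \eqref{PQ}, the quadratic terms of $E=0$ give $u_2=-\sC_0\sL_0^{-1}H$, where
\[
H=\sC_0(3q_3u_1^2+2\tau q_2u_1v_1)+\tau\sS_0(v_1^2/2-q_2u_1^2),\qquad v_1=i\sin(b_0/2)(z-w).
\]
The operators $\sC_0$ and $\sL_0$ commute with the exchange of $z$ and $w$, and $\sS_0$ anticommutes with it. So the terms containing $\tau$ are antisymmetric, and they contribute nothing to $u_2(1,1)$.

With $y=\cos b_0$, the operator $\sC_0^2\sL_0^{-1}$ multiplies $zw$ by $2c^2/(1-y)$. It multiplies $z^2$ and $w^2$ by $2c^2y^2/\Lambda_2$, where $\Lambda_2=-(1-y)(1+2y)$. Since $u_1^2=c^2(z^2+2zw+w^2)$,
\[
\frac{u_2(1,1)}{4c^2}=-3q_3c^2\Big(\frac1{1-y}-\frac{y^2}{(1-y)(1+2y)}\Big)=-3q_3c^2\,\frac{1+2y-y^2}{(1-y)(1+2y)} .
\]
As $c^2=(1+y)/2$, this is the number $\kappa$ of \eqref{kappa}, which proves \eqref{kappa2}. For $|y|<1$ it vanishes exactly when $q_3=0$ or $y=1-\sqrt2$.

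In the notation of \cite{koval}, $u_2(1,1)=\varphi_{2,0}\cos b_0+\varphi_{1,1}+\varphi_{0,2}\cos b_0$ and $\lambda=e^{ib_0}$. Lemma 2.1 of that paper gives the divisor of $\varphi_{2,0}$ correctly, up to the factor $\sin\pi\omega$, as
\[
q_2(\lambda^2+2+\lambda^{-2})+\tfrac12(\lambda^2-2+\lambda^{-2}).
\]
It changes sign at the resonance $\lambda^3=1$. Appendix A of that paper writes a minus between the two terms. This makes the divisor appear always positive and hides the zero at $y=1-\sqrt2$.

\end{document}
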